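\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}{Remark}[section]

\newcommand{\rn}{\mathbb R^n}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\wh}{\widehat}

\begin{document}

\title[Bilinear Maximal Bochner-Riesz for Convex Bodies]
{The Critical Index of Bilinear Maximal Bochner-Riesz Operators of Convex Bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{{\it Keywords and phrases:} Bilinear Bochner-Riesz means, maximal operators,
convex bodies, almost everywhere convergence}

\begin{abstract}
Let $n\ge2$. For all $1<p_1,p_2<\infty$ we find the exact index above which the
bilinear maximal Bochner-Riesz operator of every smooth positively curved convex body
in $\mathbb R^{2n}$ maps $L^{p_1}\times L^{p_2}$ to $L^p$. On $L^2\times L^2$ it is
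$(n-1)/2$, and it is attained by arbitrarily small perturbations of the ball, whose own
index is $0$. For the ball we answer a question of He in the negative.
\end{abstract}

\maketitle

\section{Introduction}

By Carleson's theorem \cite{Car}, the Fourier series of a square integrable function
on the circle converges almost everywhere. The same statement for spherical sums in
several variables is still open. It becomes true when the sharp cutoff is replaced by
a Bochner-Riesz mean of any positive order, and for this the ball may be replaced by
any smooth convex body. Below $L^2$, Tao \cite{Tao} found a necessary condition for the
ball. It is conjectured to be sharp; see Guo and Wang \cite{GW} for recent progress
in the plane.

We study the bilinear form of this problem, in which the shape of the body turns out
to be decisive even on $L^2$. Throughout, $n\ge2$, $1<p_1,p_2<\infty$,
$1/p=1/p_1+1/p_2$ and $e(s)=e^{2\pi is}$. A compact convex set
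$K\subset\mathbb R^{2n}$ is called \emph{admissible} if the origin is an interior point
and $\partial K$ is smooth with everywhere positive Gaussian curvature. Let $\rho$ be
its Minkowski functional and $q=\rho^2$. For $\la>0$ put
\begin{equation}\label{means}
A^\la_t(f,g)(x)=\int_{\rn}\int_{\rn}\big(1-t^2q(\xi,\eta)\big)_+^\la\,
\wh f(\xi)\wh g(\eta)\,e(x\cdot(\xi+\eta))\,d\xi\,d\eta
\end{equation}
and $T_*^\la(f,g)=\sup_{t>0}|A_t^\la(f,g)|$. The \emph{critical index}
$\la_K(p_1,p_2)$ is the infimum of those $\la>0$ for which
$\|T_*^\la(f,g)\|_p\le C\|f\|_{p_1}\|g\|_{p_2}$ for all Schwartz functions $f,g$.

Earlier work in dimensions $n\ge2$ has concentrated on the unit ball $B$. Norm
convergence was studied by Bernicot, Grafakos, Song and Yan \cite{BGSY}, and was
settled at order zero by Grafakos and Li \cite{GL}. For the maximal operator,
He \cite{He} proved $\la_B(2,2)\le(4n+3)/5$, and Grafakos, He and Honz\'ik \cite{GHH}
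lowered this to $(2n+3)/4$. These proofs use wavelets and little of the geometry of
the ball. Using instead the splitting $q=|\xi|^2+|\eta|^2$, Jeong and Lee \cite{JL}
removed the dependence on $n$, and Jotsaroop and Shrivastava \cite{JS} proved
$\la_B(2,2)=0$. For $n=1$, general convex domains are treated in \cite{BCS}.

It is natural to ask whether the linear growth in $n$ in \cite{He,GHH} is a defect of
the method or is unavoidable without the splitting. Our main theorem shows that it is
unavoidable, and gives the exact index for all exponents.

\begin{thm}\label{main}
The maximum of $\la_K(p_1,p_2)$ over all admissible $K$ exists and equals
\begin{equation}\label{index}
\Lambda(p_1,p_2)=\max\Big\{\frac{n-1}2,\ \frac n{p_1}-\frac12,\ \frac n{p_2}-\frac12,\
(n-1)\Big(1-\frac1p\Big)\Big\}.
\end{equation}
\end{thm}

The extremal bodies are explicit. Let $H$ be the convolution of $|s|$ with a smooth
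even probability density that is positive at $0$ and supported in $[-\frac12,\frac12]$.
Put $h(\zeta)=H(|\zeta|)$, so that $h$ is smooth and convex, and $h(\zeta)=|\zeta|$ for
$|\zeta|\ge\frac12$. For $0<\ep<1$ let
\begin{align*}
K_\ep&=\{|\xi|^2+|\eta|^2+\ep h(\xi+\eta)\le1\},\\
E_\ep&=\{|\xi|^2+|\eta|^2+2\ep\,\xi\cdot\eta\le1\},\\
B_\ep&=\{|\xi|^2+|\eta|^2+\ep(\xi_1+\eta_1)\le1\},\\
K'&=\{|\eta|^2+h(\xi+\eta)\le1\}.
\end{align*}
The first three defining functions have positive definite Hessians. For $K'$, use the
coordinates $\zeta=\xi+\eta$ and $\eta$. A null vector of the Hessian is then a
multiple of $(\zeta,0)$ with $\zeta\ne0$, and it is not tangent to $\partial K'$
because $H'>0$ on $(0,\infty)$. So all four bodies are admissible. The first three
tend smoothly to $B$ as $\ep\to0$, but their indices do not tend to $\la_B(2,2)=0$.

\begin{thm}\label{unstable}
Let $p_1,p_2\ge2$, $p\le2$ and $0<\ep<1$. Then $\la_{K_\ep}(p_1,p_2)=(n-1)/2$.
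If $n\ge4$, the ellipsoid $E_\ep$ has $\la_{E_\ep}(p_1,p_2)=n/2-1$.
\end{thm}

For the ball itself, He \cite{He} adapted Tao's example to prove the necessary condition
\begin{equation}\label{He}
\la\ge\Big(n-\frac12\Big)\Big(\frac1p-1\Big),
\end{equation}
and asked whether strict inequality implies a weak type bound. The question is of
interest for $p_1,p_2\le2$, since for large exponents the obstructions of the linear
theory intervene. Even in this range the answer is negative.

\begin{thm}\label{ball}
Let $K=B$ and $p_2\le2$. If $T^\la_*$ maps $L^{p_1}\times L^{p_2}$ to $L^{p,\infty}$, then
\begin{equation}\label{new}
\la\ge n\Big(\frac1{p_1}-\frac12\Big)-\frac13+\frac2{9p_2}.
\end{equation}
\end{thm}

At $p_2=2$ the right side of \eqref{new} exceeds that of \eqref{He} by
$\frac1{2p_1}-\frac{17}{36}$. Hence \eqref{new} is strictly stronger when $p_1<18/17$
and $p_2\le2$ is close enough to $2$. We prove Theorem \ref{ball} in Section
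\ref{sec:ball}. The other two theorems follow from the next two propositions.

\begin{prop}\label{upper}
Every admissible $K$ satisfies $\la_K(p_1,p_2)\le\Lambda(p_1,p_2)$. If $n\ge4$,
$p_1,p_2\ge2$ and $p\le2$, then $\la_{E_\ep}(p_1,p_2)\le n/2-1$.
\end{prop}

Call a family $(F_R)$ of Schwartz functions, defined for large $R$, \emph{localized}
if $\|\wh F_R\|_1$ grows at most polynomially and there is $\omega\in C_c^\infty(\rn)$
such that every Schwartz seminorm of $(1-\omega)F_R$ is $O(R^{-N})$ for all $N$. A
localized family that is bounded in $L^\infty$ is bounded in every $L^r$.

\begin{prop}\label{lower}
Let $\la>0$. In each case below there are localized families $F_R,G_R$ with
$\|G_R\|_\infty\lesssim1$ and the stated properties. Here $\Omega$ is a nonempty
bounded open set independent of $R$.
\begin{enumerate}
\item[(i)] For $K_\ep$: $\|F_R\|_\infty\lesssim1$ and
$T_*^\la(F_R,G_R)\gtrsim R^{(n-1)/2-\la}$ on $\Omega$.
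\item[(ii)] For $E_\ep$: $\|F_R\|_\infty\lesssim1$ and
$T_*^\la(F_R,G_R)\gtrsim R^{n/2-1-\la}$ on $\Omega$.
\item[(iii)] For $B_\ep$: $\|F_R\|_\infty\lesssim1$ and
$T_*^\la(F_R,G_R)\gtrsim R^{n-1-\la}$ on a set of measure $\gtrsim R^{1-n}$.
\item[(iv)] For $K'$: $\|F_R\|_{p_1}\lesssim1$ and
$T_*^\la(F_R,G_R)\gtrsim R^{n/p_1-1/2-\la}$ on $\Omega$.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorems \ref{main} and \ref{unstable}]
The upper bounds are Proposition \ref{upper}. Suppose that $T_*^\la$ maps
$L^{p_1}\times L^{p_2}$ to $L^{p,\infty}$, and let $R\to\infty$ in Proposition
\ref{lower}. In the four cases we find that $\la$ is at least
$$
\frac{n-1}2,\qquad\frac n2-1,\qquad(n-1)\Big(1-\frac1p\Big),\qquad\frac n{p_1}-\frac12,
$$
respectively. Exchanging $\xi$ and $\eta$ in $K'$ gives the remaining term of
\eqref{index}.
\end{proof}

\begin{rmk}
Theorem \ref{main} solves the problem for the class of admissible bodies, in the same
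sense in which Zhang \cite{Zh} solves the linear problem for the class of closed
manifolds. It does not determine $\la_B(p_1,p_2)$, and we do not claim that
\eqref{new} is sharp.
\end{rmk}

The examples also give the exact index for pointwise convergence.

\begin{cor}\label{ae}
Let $\la_0=n/\min\{2,p_1,p_2\}-1/2$. If $\la>\la_0$, then $A_t^\la(f,g)\to fg$ a.e.\ as
$t\to0$, for every admissible $K$ and all compactly supported $f\in L^{p_1}$ and
$g\in L^{p_2}$. If $0<\la<\la_0$, there are such $K,f,g$ with
\begin{equation}\label{div}
\limsup_{t\to0}|A_t^\la(f,g)|=\infty\quad\text{on a set of positive measure.}
\end{equation}
For $K_\ep$ with $\la<(n-1)/2$, and for $E_\ep$ with $\la<n/2-1$, \eqref{div} holds
for a pair of continuous functions with compact support.
\end{cor}

\begin{proof}
For convergence, replace $p_i$ by $\min\{2,p_i\}$, so that $\Lambda=\la_0$.
Convergence holds for $f,g\in C_c^\infty$. The maximal inequality extends to compactly
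supported functions by Fatou's lemma, and the usual density argument applies.

For divergence we use Banach's principle. Take $F_R,G_R$ from (i), (ii) or (iv).
Since $T_*^\la(F,G)\le\|\wh F\|_1\|\wh G\|_1$, we may multiply both by a fixed
cutoff. They then lie in bounded subsets of Banach spaces $X,Y$, each of which
consists of the $L^{p_i}$ functions, or of the continuous functions, supported in a
fixed closed ball. There are also $\delta>0$ and a ball $D$ such that
\begin{equation}\label{big}
|\{x\in D:T_*^\la(F_R,G_R)(x)>R^\delta\}|\ge5\delta\quad\text{for large }R.
\end{equation}
Suppose that $T_*^\la(F,G)<\infty$ a.e.\ for every $(F,G)\in X\times Y$. The sets
$$
\big\{(F,G):|\{x\in D:T_*^\la(F,G)(x)>N\}|\le\delta\big\},\qquad N\in\mathbb N,
$$
are closed by Fatou's lemma and cover $X\times Y$. By Baire's theorem one of them has
an interior point. Bilinearity then gives
$|\{x\in D:T_*^\la(F,G)>4N\}|\le4\delta$ for all $(F,G)$ near $(0,0)$, which
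contradicts \eqref{big}. So $T_*^\la(f,g)=\infty$ on a set of positive measure for some
$(f,g)\in X\times Y$. As $|A_t^\la(f,g)|\lesssim t^{-2n}\|f\|_1\|g\|_1$, this implies
\eqref{div}.
\end{proof}

Below, $X=(\xi,\eta)$, and $T_\sigma$ is the bilinear operator with multiplier
$\sigma(X)$. We write $M$ for the Hardy-Littlewood maximal operator and
$M_rf=(M|f|^r)^{1/r}$. Implicit constants may depend on $n$, $K$, $\la$ and the
exponents, but never on $R$.

\section{The Decomposition and the Proof of Proposition \ref{upper}}

The proof combines Plancherel's theorem with localization to the scale of the kernel.
This is a classical device; for its use with bilinear maximal functions, compare
\cite{CGHHS}.

Choose $\chi,\chi_1\in C_c^\infty((0,\infty))$ with $\chi=1$ near $1$ and $\chi_1=1$ on
the support of $\chi$. The Fourier transform of $v\mapsto v_+^\la\chi(1-v)$ is a symbol
of order $-\la-1$. Splitting it dyadically gives
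\begin{equation}\label{dec}
(1-q)_+^\la=m_0(q)+\sum_{R=2,4,8,\dots}R^{-\la}\chi_1(q)\,\varphi_R\big(R(1-q)\big).
\end{equation}
Here $m_0\in C_c^\infty([0,\infty))$, the $\varphi_R$ form a bounded set of Schwartz
functions, and $\wh\varphi_R$ is supported in $\{\frac12\le|u|\le2\}$.

Near the origin $|\partial^\alpha(m_0(q)-1)|\lesssim|X|^{2-|\alpha|}$. So the kernel of
$m_0(q)$ is $O((1+|y|+|z|)^{-2n-2})$, and its maximal operator is $O(Mf\,Mg)$. We
therefore fix $R$ and put
$$
\sigma_t=\chi_1(t^2q)\,\varphi_R\big(R(1-t^2q)\big),\qquad
\mathcal T_k(f,g)=\sup_{1\le2^kt\le2}|T_{\sigma_t}(f,g)|,\quad k\in\mathbb Z.
$$
For $1\le t\le2$ we have $|\sigma_t|+R^{-1}|\partial_t\sigma_t|\lesssim w_t$, where
$w_t$ equals $(1+R|1-t^2q|)^{-2}$ on a fixed annulus $c\le|X|\le C$ and vanishes
elsewhere.

\begin{lem}\label{slice}
If $L\subset\mathbb R^{2n}$ is an affine subspace of dimension $n$ and $1\le t\le2$,
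then $\int_Lw_t\lesssim R^{-1}$.
\end{lem}

\begin{proof}
The function $q$ is $C^1$. Away from the origin its Hessian
$2\nabla\rho\otimes\nabla\rho+2\rho\nabla^2\rho$ is homogeneous of degree zero, and it
is positive definite by the curvature assumption. Let $X_0$ minimize $q$ on $L$. For
every unit vector $\theta$ parallel to $L$ we get
$\partial_rq(X_0+r\theta)\gtrsim r$. In particular $r\lesssim1$ on the support of
$w_t$. Since $n\ge2$, it follows that $r^{n-1}\lesssim\partial_rq$ there. Polar
coordinates about $X_0$ now give
$\int_Lw_t\lesssim\int(1+R|1-t^2v|)^{-2}dv\lesssim R^{-1}$.
\end{proof}

\begin{lem}\label{kernel}
For $1\le t\le2$ we have $|\sigma_t^\vee|\lesssim R^{-n-1/2}$. There is also $C_0$ such
that $|\sigma_t^\vee(Y)|\lesssim_N(R+|Y|)^{-N}$ unless $R/C_0\le|Y|\le C_0R$.
\end{lem}

\begin{proof}
Write
$$
\sigma_t^\vee(Y)=\int\wh\varphi_R(u)e(Ru)\int\chi_1(t^2q)\,
e\big(Y\cdot X-Rut^2q(X)\big)\,dX\,du.
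$$
Since $|u|\sim1$ and $|\nabla q|\sim1$, integration by parts in $X$ proves the second
claim. For $|Y|\sim R$ write $X=r\theta$ with $\theta\in\partial K$. By curvature the
integral in $\theta$ is $O(R^{-(2n-1)/2})$, and the integral in $r$ contributes a
factor $O(R^{-1})$.
\end{proof}

\begin{lem}\label{three}
We have
\begin{align}
\|\mathcal T_0(f,g)\|_2&\lesssim R^{-1/2}\|f\|_2\|g\|_2,\label{222}\\
\|\mathcal T_0(f,g)\|_\infty&\lesssim R^{-1}\|f\|_2\|g\|_2,\label{22i}\\
\|\mathcal T_0(f,g)\|_\infty&\lesssim R^{-n-1/2}\|f\|_1\|g\|_1.\label{11i}
\end{align}
If $K=E_\ep$ and $n\ge4$, then \eqref{222} holds with $R^{-1}$ in place of $R^{-1/2}$.
\end{lem}

\begin{proof}
Let $|\sigma|\lesssim w_t$. By Plancherel's theorem, the Cauchy-Schwarz inequality and
Lemma \ref{slice} for the planes $\xi+\eta=\zeta$,
$$
\|T_\sigma(f,g)\|_2^2\lesssim R^{-1}\iint w_t\,|\wh f(\xi)\wh g(\eta)|^2\,d\xi\,d\eta.
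$$
Apply this to $\sigma_t$ and $R^{-1}\partial_t\sigma_t$, and note that
$\int_1^2w_t\,dt\lesssim R^{-1}$. Then \eqref{222} follows from the inequality
$\sup_{[1,2]}|F|^2\lesssim R\int_1^2(|F|^2+|R^{-1}F'|^2)$.

Estimate \eqref{22i} is Schur's test, with Lemma \ref{slice} applied to the planes on
which $\xi$ or $\eta$ is constant. Estimate \eqref{11i} follows from Lemma \ref{kernel}.

For $E_\ep$ we have $q=(1-\ep)(|\xi|^2+|\eta|^2)+\ep|\xi+\eta|^2$. We may assume that
$\wh f$ and $\wh g$ are supported in a fixed ball. As a function of $q$, the
multiplier $\sigma_t$ has $L^1$ norm $O(R^{-1})$. Fourier inversion in $q$ gives
$$
\mathcal T_0(f,g)\lesssim R^{-1}\int_{\mathbb R}|T_{e(uq)}(f,g)|\,du.
$$
Let $V_u$ be the linear operator with multiplier $e(u(1-\ep)|\xi|^2)$. The factor
$e(u\ep|\xi+\eta|^2)$ acts unitarily on the output, so
$$
\|T_{e(uq)}(f,g)\|_2=\|V_uf\,V_ug\|_2\le\|V_uf\|_4\|V_ug\|_4.
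$$
The endpoint Strichartz estimate of Keel and Tao \cite{KT} states that
$\|V_uf\|_{L^2_uL^{2n/(n-2)}_x}\lesssim\|f\|_2$ for $n\ge3$. When $n\ge4$ we have
$2n/(n-2)\le4$, so Bernstein's inequality gives the same bound in $L^2_uL^4_x$. The
Cauchy-Schwarz inequality in $u$ finishes the proof.
\end{proof}

To combine different values of $k$ we use an inequality of Burkholder \cite{Bu}, whose
short proof we recall. Let $\mathbb E_k$ be the operator that averages over dyadic
cubes of side $2^{-k}R$.

\begin{lem}\label{concave}
If $F_k\ge0$ and $0<\theta\le1$, then
$\int(\sum_kF_k)^\theta\le2\int(\sum_k\mathbb E_kF_k)^\theta$.
\end{lem}

\begin{proof}
We may assume that the sums are finite and $\theta<1$. Put $U=\sum F_k$,
$V=\sum\mathbb E_kF_k$ and $V_k=\sum_{j\le k}\mathbb E_jF_j$. For $a>0$ let
$U_a=\sum F_k1_{\{V_k\le a\}}$. Since $\mathbb E_kV_k=V_k$,
$$
\int U_a=\int\sum_k(\mathbb E_kF_k)1_{\{V_k\le a\}}\le\int\min(V,a).
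$$
As $U=U_a$ where $V\le a$, we get $\int\min(U,a)\le2\int\min(V,a)$. Now integrate
against $a^{\theta-2}\,da$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{upper}]
Let $1<r<2$ and $r'\le s<\infty$. Linearize the supremum and apply the bilinear
Riesz-Thorin theorem to \eqref{222}--\eqref{11i}. This gives
$$
\|\mathcal T_0(f,g)\|_s\lesssim R^{\kappa+\frac ns-\frac{2n}r}\|f\|_r\|g\|_r,\qquad
\kappa=(n-1)\Big(1-\frac1s\Big)+\frac1r-\frac12.
$$
Let $Q$ be a cube of side $R$. By Lemma \ref{kernel}, restricting $f$ and $g$ to a
fixed dilate of $Q$ changes $\mathcal T_0(f,g)$ on $Q$ by $O(\inf_QMf\,\inf_QMg)$.
After rescaling we obtain, for every $k$, the pointwise bound
\begin{equation}\label{local}
\big(\mathbb E_k[\mathcal T_k(f,g)^s]\big)^{1/s}\lesssim R^\kappa M_rf\,M_rg.
\end{equation}

The multipliers in $\mathcal T_k$ are supported where $c2^k\le|X|\le C2^k$. Let $P_k$
be a smooth frequency cutoff that is supported in $|\xi|\le c2^{k-1}$ and equals $1$ on
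$|\xi|\le c2^{k-2}$. Let $\Delta_k$ be a Littlewood-Paley operator whose symbol equals
$1$ on $c2^{k-2}\le|\xi|\le C2^k$, and let $\Delta_k'=\Delta_k(I-P_k)$. Then
$$
\mathcal T_k(f,g)\le\mathcal T_k(\Delta_k'f,g)+\mathcal T_k(P_kf,\Delta_kg).
$$
Now take $r<r_0=\min\{2,p_1,p_2\}$ and $s=\max\{r',p\}$. Use Lemma \ref{concave} with
$\theta=p/s$, then \eqref{local}, the bound $|P_kf|\lesssim Mf$ and H\"older's
inequality:
\begin{align*}
\big\|\sup_k\mathcal T_k(f,g)\big\|_p\lesssim{}&
R^\kappa\Big\|\Big(\sum_k(M_r\Delta_k'f)^s\Big)^{1/s}\Big\|_{p_1}\|M_rg\|_{p_2}\\
&+R^\kappa\|M_rMf\|_{p_1}\Big\|\Big(\sum_k(M_r\Delta_kg)^s\Big)^{1/s}\Big\|_{p_2}.
\end{align*}
Since $r<p_1,p_2$ and $s>2>r$, the Fefferman-Stein inequality and Littlewood-Paley
theory bound this by $CR^\kappa\|f\|_{p_1}\|g\|_{p_2}$. So the sum in \eqref{dec}
converges when $\la>\kappa$; for $p<1$ we sum $p$th powers.

Let $r\to r_0$. If $p\le r_0'$, then $\kappa\to n/r_0-1/2$. If $p>r_0'$, then $r_0=2$
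and $\kappa\to(n-1)(1-1/p)$. Both limits are at most $\Lambda(p_1,p_2)$.

For $E_\ep$, interpolate the improved form of \eqref{222} with \eqref{11i}. This gives
\eqref{local} with $s=r'$ and with an exponent $\kappa$ that tends to $n/2-1$ as
$r\to2$. The rest of the argument is unchanged.
\end{proof}

\section{The Proof of Proposition \ref{lower}}

We first record a version of the standard subordination formula.

\begin{lem}\label{sub}
Let $I\subset(0,\infty)$ be a compact interval, let $1\le\ell\le R$ and
$s_0\in\mathbb R$, and suppose that
$$
|\Phi^{(j)}(s)|\lesssim_jR^j(1+\ell|s-s_0|)^{-2},\qquad j\ge0.
$$
If $f,g$ are Schwartz functions and $q\in I$ on
$\operatorname{supp}\wh f\times\operatorname{supp}\wh g$, then
$$
|T_{\Phi(q)}(f,g)|\lesssim_IR^{\la+1}\ell^{-1}\,T_*^\la(f,g).
$$
\end{lem}

\begin{proof}
A partition of unity gives $\Phi(s)=\sum_ka_k\theta_k(R(s-s_k))$ on $I$. Here
$|s_k|\lesssim1$, $\sum|a_k|\lesssim R/\ell$, and the $\theta_k$ are bounded in
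$C_c^\infty([-1,1])$. By Weyl's formula,
$\theta_k(s)=\int(u-s)_+^\la\theta_k^\sharp(u)\,du$, where $\theta_k^\sharp$ is a
constant multiple of the Weyl derivative of $\theta_k$ of order $\la+1$. It vanishes
for $u>1$ and is $O((1+|u|)^{-\la-2})$. So for $s>0$,
$$
\theta_k(R(s-s_k))=R^{\la+1}\int_0^\infty\Big(1-\frac su\Big)_+^\la
u^\la\,\theta_k^\sharp(R(u-s_k))\,du.
$$
This is a superposition of the multipliers in \eqref{means} with total mass $O(R^\la)$.
\end{proof}

Our inputs have quadratic phases, as in Fefferman's example for rectangular sums
\cite{Fe}. The bodies are designed so that the sum of the two phases depends only on
$\zeta=\xi+\eta$ and $\rho$. Hence there is no cancellation when these are fixed. In
cases (i) and (iv) each radius then produces a thin spherical wave, and these waves
sweep out an open set as the radius varies.

\begin{proof}[Proof of Proposition \ref{lower}]
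Let $c_\ep>\frac12$ solve $c_\ep^2+\ep c_\ep=1$. Since $X/\rho\in\partial K$, each
body satisfies an identity
\begin{equation}\label{id}
\alpha_1|\xi|^2+\alpha_2|\eta|^2=\rho^2-a(\zeta,\rho)
\end{equation}
near a boundary point $X_0=(\xi_0,\eta_0)$, with the following data:
$$
\begin{array}{c|c|c|c}
K&(\alpha_1,\alpha_2)&a(\zeta,\rho)&X_0\\ \hline
K_\ep&(1,1)&\ep\rho|\zeta|&(c_\ep e_1,0)\\
E_\ep&(1-\ep,1-\ep)&\ep|\zeta|^2&(e_1,0)\\
B_\ep&(1,1)&\ep\rho\zeta_1&(c_\ep e_1,0)\\
K'&(0,1)&\rho|\zeta|&(e_1/4,e_1/2)
\end{array}
$$
In each case $\zeta_0=\xi_0+\eta_0$ is a positive multiple of $e_1$, and
$\alpha_1\xi_0\ne\alpha_2\eta_0$. Differentiating \eqref{id} in $\xi$ with $\zeta$
fixed shows that $X\mapsto(\zeta,\rho)$ is a submersion near $X_0$.

Let $\psi_1,\psi_2\ge0$ be smooth bumps with small supports, positive at $\xi_0$ and
$\eta_0$. The image of the measure $\psi_1(\xi)\psi_2(\eta)\,d\xi\,d\eta$ under this
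submersion has a smooth density $w(\zeta,\rho)\ge0$. It is supported near $(\zeta_0,1)$
and is positive at that point. Put
$$
\wh f(\xi)=\psi_1(\xi)\,e(R\alpha_1|\xi|^2),\qquad
\wh g(\eta)=\psi_2(\eta)\,e(R\alpha_2|\eta|^2).
$$
Let $\theta\ge0$ be a smooth function with integral one, supported in a small
interval around $0$. For $\tau$ near $1$ let
$\Phi_\tau(q)=\theta(R(\rho-\tau))\,e(-R\rho^2)$. Lemma \ref{sub} with $\ell=R$ gives
\begin{equation}\label{dom}
T_*^\la(f,g)\gtrsim R^{-\la}|T_{\Phi_\tau(q)}(f,g)|.
\end{equation}
The function $a$ is affine in $\rho$. By \eqref{id} and the substitution
$\rho=\tau+v/R$,
\begin{equation}\label{out}
T_{\Phi_\tau(q)}(f,g)(x)=R^{-1}\int b(\zeta)\,e\big(x\cdot\zeta-Ra(\zeta,\tau)\big)\,d\zeta,
\end{equation}
where
$$
b(\zeta)=\int w(\zeta,\tau+v/R)\,\theta(v)\,e\big(-v\,\partial_\rho a(\zeta)\big)\,dv.
$$
The amplitudes $b$ are bounded in $C_c^\infty$, uniformly in $\tau$ and $R$. Since
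$\theta$ has small support, $\operatorname{Re}b\ge0$ everywhere. Moreover
$\operatorname{Re}b\gtrsim1$ near $\zeta_0$ when $\tau$ is near $1$ and $R$ is large.
We now bound the integral in \eqref{out} from below.

For $K_\ep$ and $K'$ we have $a=\gamma\rho|\zeta|$ with $\gamma>0$. Let $x/R$ lie in a
small neighborhood $\Omega$ of $\gamma e_1$, and choose $\tau=|x|/(\gamma R)$. Write
$x'=x/|x|$ and $\zeta=r\vartheta$ with $|\vartheta|=1$. The phase becomes
$r|x|(x'\cdot\vartheta-1)$. Stationary phase in $\vartheta$ shows that the integral
equals
$$
c_n|x|^{-\frac{n-1}2}\int b(rx')\,r^{\frac{n-1}2}\,dr+O(R^{-\frac{n+1}2}),
\qquad c_n\ne0.
$$
Its modulus is therefore $\gtrsim R^{-(n-1)/2}$.

For $E_\ep$ take $\tau=1$. Stationary phase gives modulus $\gtrsim R^{-n/2}$ when
$x/R$ lies in a small neighborhood $\Omega$ of $2\ep\zeta_0$.

For $B_\ep$ the modulus is $\gtrsim1$ when $|x-\ep R\tau e_1|$ is less than a small
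constant. As $\tau$ varies, these points fill a set of measure $\gtrsim R$.

Finally, put $G_R=R^{n/2}g(R\,\cdot)$. Put $F_R=R^{n/2}f(R\,\cdot)$ in cases
(i)--(iii) and $F_R=R^{n/p_1}f(R\,\cdot)$ in case (iv). Stationary phase gives
$|g|\lesssim R^{-n/2}$, and integration by parts shows that $g$ and its derivatives are
$O(|x|^{-N})$ for $|x|\ge CR$. The same holds for $f$, except in case (iv), where $f$
is a fixed Schwartz function. So the families are localized and have the stated norms.
Since $T_*^\la$ commutes with dilations, \eqref{dom} and \eqref{out} give the four
lower bounds.
\end{proof}

\section{A Final Example}\label{sec:ball}

We now prove Theorem \ref{ball}, so $q=|\xi|^2+|\eta|^2$. Let $U_t$ be the
Schr\"odinger group with multiplier $e(-t|\xi|^2/2)$. As in \cite{BGSY,GL}, we use the
factorization $T_{e(-tq/2)}(f,g)=U_tf\cdot U_tg$. The explicit kernel of $U_t$ gives
\begin{equation}\label{far}
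U_tf(x)=c_\pm|t|^{-n/2}e\Big(\frac{|x|^2}{2t}\Big)
\Big[\wh f\Big(\frac xt\Big)+O\Big(\frac1{|t|}\int|y|^2|f(y)|\,dy\Big)\Big],
\end{equation}
where $c_\pm$ has modulus one and depends only on the sign of $t$.

By Lemma \ref{sub}, $T_*^\la(f,g)(x)$ is large when the phase of $U_tf(x)U_tg(x)$ is
nearly linear in $t$ on a long interval. At times $t\sim R$ such an interval normally
has length $R^{1/2}$. We reach the length $R^{2/3}$ by finding a ray along which the
second derivative of the phase has a triple zero.

\begin{proof}[Proof of Theorem \ref{ball}]
\emph{The ray.} The monic cubic $2(t-1)^3-t^3$ has one real root
$t_1=2^{1/3}/(2^{1/3}-1)>4$ and two nonreal roots $t_2\pm id$. Since $n\ge2$, we may
put $\gamma(t)=(t-t_2)e_1+de_2$. Then
\begin{equation}\label{cubic}
|\gamma(t)|^2(t-t_1)+t^3=2(t-1)^3.
\end{equation}
Let $\beta=R^{-1/3}$, and let $\Gamma$ be the $\beta$-neighborhood of the segment
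$\{\gamma(t):|t-1|\le\beta^{1/3}\}$. Thus $|\Gamma|\sim\beta^{n-2/3}$.

\emph{One beam.} Fix $f$ with $\wh f\in C_c^\infty$ equal to $1$ on a large ball. Fix
$\psi\in C_c^\infty(\rn)$ equal to $1$ on the unit ball. Let $A=sO$, with $1\le s\le2$
and $O$ orthogonal, and define
$$
\wh{h_A}(\eta)=\psi\Big(\frac{\eta-Ae_1}\beta\Big),\qquad
g_A=R^{n/2}\,(U_{-Rt_1}h_A)\big(\,\cdot-RA\gamma(t_1)\big).
$$
On the support of $\wh{g_A}$, each derivative of
$e(RA\gamma(0)\cdot\eta)\wh{g_A}(\eta)$ costs a factor $O(\beta R+\beta^{-1})=O(\beta R)$.
By Plancherel's theorem, for every $N$,
$$
\Big\|\Big(1+\frac{|x-RA\gamma(0)|}{\beta R}\Big)^Ng_A\Big\|_2\lesssim_N(\beta R)^{n/2}.
$$
The same holds for the derivatives of $g_A$. As $p_2\le2$, H\"older's inequality gives
\begin{equation}\label{norm}
\|g_A\|_{p_2}^{p_2}\lesssim(\beta R)^n.
\end{equation}

Let $x\in A\Gamma$, and choose $t_x$ with $|t_x-1|\le\beta^{1/3}$ and
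$|x-A\gamma(t_x)|\le2\beta$. Let $c\le\frac12$ be a small constant and
$|t-t_x|\le c\beta$. Then $|x-A\gamma(t)|\le3\beta$ and $t_1-t\ge3$, so
$$
\Big|\frac{x-A\gamma(t_1)}{t-t_1}-Ae_1\Big|=\frac{|x-A\gamma(t)|}{t_1-t}\le\beta.
$$
Also $\int|y|^2|h_A|\lesssim\beta^{-2}$. Applying \eqref{far} to $f$ and to $h_A$ gives
\begin{equation}\label{prod}
U_{Rt}f(Rx)\,U_{Rt}g_A(Rx)=\frac{c_+c_-\,e(R\Psi(x,t))}{(Rt(t_1-t))^{n/2}}
\big(1+O(R^{-1/3})\big),
\end{equation}
where
$$
\Psi(x,t)=\frac{|x|^2}{2t}+\frac{|x-A\gamma(t_1)|^2}{2(t-t_1)}.
$$
By \eqref{cubic},
$$
(\partial_t^2\Psi)(A\gamma(t),t)=s^2\Big(\frac{|\gamma(t)|^2}{t^3}+\frac1{t-t_1}\Big)
=\frac{2s^2(t-1)^3}{t^3(t-t_1)}=O(\beta).
$$
Hence $\partial_t^2\Psi(x,t)=O(\beta)$ as well. On the interval $|t-t_x|\le c\beta$,
the phase $R\Psi(x,t)$ therefore differs from its linear Taylor polynomial at $t_x$ by
$O(c^2R\beta^3)=O(c^2)$.

Put $s_0=-2\partial_t\Psi(x,t_x)$. Fix a nonzero $\theta\ge0$ in $C_c^\infty([-1,1])$
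and define the linear functional
$$
L_{A,x}(g)=\frac1\beta\int\theta\Big(\frac{t-t_x}{c\beta}\Big)\,
e\Big(\frac{Rs_0t}2\Big)\,U_{Rt}f(Rx)\,U_{Rt}g(Rx)\,dt.
$$
For small $c$ and large $R$, \eqref{prod} gives $|L_{A,x}(g_A)|\gtrsim R^{-n/2}$. On
the other hand, $L_{A,x}(g)=T_{\Phi(q)}(f,g)(Rx)$ for a function $\Phi$ that satisfies
the hypothesis of Lemma \ref{sub} with $\ell=\beta R$. So whenever $\wh g$ is supported
in $\{\frac12\le|\eta|\le3\}$,
\begin{equation}\label{L}
T_*^\la(f,g)(Rx)\gtrsim R^{-\la}\beta\,|L_{A,x}(g)|.
\end{equation}

\emph{Many beams.} We superpose random copies, in the manner of Stein \cite{St}. Let
$\mathcal S=\{x:1.4|\gamma(1)|\le|x|\le1.6|\gamma(1)|\}$. Choose $s$ uniformly and $O$
according to Haar measure. For $x\in\mathcal S$, the random point $A^{-1}x$ has density
$\gtrsim1$ on $\Gamma$, so $x\in A\Gamma$ with probability $\gtrsim|\Gamma|$. Taking
$J\sim|\Gamma|^{-1}$ independent copies, we find $A_1,\dots,A_J$ such that
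$\Omega_R=\mathcal S\cap\bigcup_jA_j\Gamma$ has measure $\gtrsim1$.

Let $g=\sum_j\pm g_{A_j}$ with independent random signs. Since $p_2\le2$, \eqref{norm}
gives
$$
\mathbb E\|g\|_{p_2}^{p_2}\le\int\Big(\sum_j|g_{A_j}|^2\Big)^{p_2/2}
\lesssim J(\beta R)^n\sim R^n\beta^{2/3}.
$$
If $x\in A_j\Gamma$, changing the $j$th sign shows that
$|L_{A_j,x}(g)|\ge|L_{A_j,x}(g_{A_j})|$ with probability at least $\frac12$. By
\eqref{L}, with probability at least $\frac13$ we have
\begin{equation}\label{final}
T_*^\la(f,g)(Rx)\gtrsim R^{-\la-n/2}\beta
\end{equation}
on at least a quarter of $\Omega_R$. By Markov's inequality we may fix the signs so
that this holds and also $\|g\|_{p_2}\lesssim(R^n\beta^{2/3})^{1/p_2}$.

Now put $F_R=R^{n/p_1}f(R\,\cdot)$ and $G_R=\beta^{-2/(3p_2)}g(R\,\cdot)$. These are
bounded in $L^{p_1}$ and $L^{p_2}$. By \eqref{final},
$$
T_*^\la(F_R,G_R)\gtrsim R^{\frac n{p_1}-\frac n2-\frac13+\frac2{9p_2}-\la}
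$$
on a subset of $\mathcal S$ of measure $\gtrsim1$. A weak type bound forces the
exponent to be nonpositive, which is \eqref{new}.
\end{proof}

The families just constructed are localized, and they satisfy \eqref{big} when
\eqref{new} fails. The proof of Corollary \ref{ae} then gives compactly supported
$f\in L^{p_1}$ and $g\in L^{p_2}$ for which the means of the ball satisfy \eqref{div}.
The exact value of $\la_B(p_1,2)$ for $p_1$ close to $1$ remains open.

\end{document}
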